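\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\U}{{\rm U}}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\tri}{\triangleright}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
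\newtheorem{defi}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\title{The Dualities of $C^*$-Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and Summary}

From the $C^*$-algebraic point of view T-duality is Takai duality. A torus bundle with H-flux is encoded in a continuous trace algebra $X$ with an action of $\R^n$, and its T-dual is $X\rtimes\R^n$ with the dual action \cite{RR,MR}. Schneider \cite{Sch} showed that over CW-complexes the dualisable systems of this kind are the same as the T-duality triples of \cite{BRS}. He also carried the duality over to every locally compact abelian group with a lattice.

One would like to know whether this is the only duality of its kind, and above all whether the group has to be abelian. Physics offers non-abelian and Poisson--Lie T-duality \cite{OQ,KS}. The crossed product by a non-abelian group carries a coaction instead of an action, but this only shows that one construction fails. The axioms of \cite{BMRS} admit any functor which can be undone up to Morita equivalence, provided it preserves K-theory. In this work we ask only for an inverse up to Morita equivalence, and we determine the dualities between the $C^*$-dynamical systems of two arbitrary second countable, locally compact groups $G$ and $H$.

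\medskip
A natural passage from $G$-algebras to $H$-algebras has the form
\[
X\longmapsto (X\otimes D)\rtimes G
\]
for a $C^*$-algebra $D$ with an action of $G\times H$, its kernel (Remark \ref{RemNatural}). We call $D$ a duality if it has an inverse up to equivariant Morita equivalence. Nothing else is assumed about $D$. The results are as follows.

\begin{enumerate}
\item \emph{Every duality is abelian} (Theorem \ref{ThmStructure}, Corollary \ref{CorAll}). It singles out closed abelian normal subgroups $A\subset G$ and $B\subset H$ with $G/A\cong H/B$, and it is induced from a duality between $A$ and $B$. So there is no non-abelian T-duality of dynamical systems with a group on both sides. A group without abelian normal subgroups has no dualities besides isomorphisms and twists by 2-cocycles.

\item \emph{The dualities between abelian groups $A$ and $B$ are in bijection with the isometries $A\times\widehat A\to B\times\widehat B$} (Theorem \ref{ThmAbelian}). For $\R^n$ they form the group $O(n,n;\R)$, and those which preserve the torus form the T-duality group $O(n,n;\Z)$.

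\item \emph{Dualities come from triples} (Theorems \ref{ThmTripleDuality} and \ref{ThmDualityTriple}). A triple is a diagram of surjective homomorphisms $G\leftarrow S\to H$ with a class $\mu\in H^2(S,\U(1))$ which puts the two null spaces in Pontrjagin duality. Every triple defines a duality. Conversely, every duality is defined by a triple if $G$ has a compact normal subgroup with Lie quotient. This covers all Lie, discrete, compact, abelian and almost connected groups. For arbitrary groups the converse holds if $D$ is of type I.

\item \emph{Two simply connected Lie groups are dual if and only if their Drinfeld doubles $\fg\ltimes\fg^*$ and $\fh\ltimes\fh^*$ are isometrically isomorphic} (Theorem \ref{ThmLie}). This is the criterion of Poisson--Lie T-duality \cite{KS} for the zero Poisson structures.
\end{enumerate}

One point remains open. For groups outside the class in 3 we do not decide whether a duality which is not of type I comes from a triple. Statements 1 and 2 hold without any restriction.

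\medskip
We recall what was known. For finite groups, dualities correspond to invertible bimodule categories over pointed fusion categories. These were classified in \cite{Na,NN,NR}, see also \cite{Ur}, and the orthogonal group was found in \cite{ENO}. For compact quantum groups, the unital kernels which define invertible bimodule categories are characterised in \cite{NY} by a condition on their fixed point algebras. Statement 2 is a counterpart of the Orlov--Polishchuk description of Fourier--Mukai equivalences of abelian varieties \cite{Or}. We know of no earlier classification for locally compact groups.

From the finite theory we borrow the idea to compare the Drinfeld centres of the two groups \cite{ENO,NN}. But that theory rests on a list of all indecomposable module categories, by subgroups and cocycles, and on counting dimensions. Neither is available here, and its answer does not carry over as it stands. A finite group only needs subgroups $S\subset G\times H$. Already for $\T^2$ an irrational rotation algebra is a duality, and it belongs to no closed subgroup. We therefore locate the abelian subgroups by an operator identity, and we describe the kernels by twisted group algebras. These play the role of generating families of Lagrangian subgroups. A related transversality condition occurs in \cite{ES}.

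\medskip
Section \ref{SecKernels} introduces kernels, the algebras attached to Lagrangian subgroups and triples, and it constructs dualities from them. Section \ref{SecDuality} goes in the opposite direction and proves the four statements in the above order. The standard facts we use are collected in an appendix.

\section{Kernels and Triples}\label{SecKernels}

Groups are second countable, locally compact and Hausdorff, and homomorphisms and actions are continuous. In particular, surjective homomorphisms are open. $C^*$-algebras, Hilbert spaces and Hilbert modules are separable. Tensor products are maximal and crossed products are full. The canonical unitaries in a crossed product are denoted by $\lambda_g$. The sign $\sim$ means Morita equivalence, equivariant for the groups in question.

\subsection{The Category of Kernels}

\begin{defi}
A {\bf kernel} $D:G\to H$ is a $C^*$-algebra with commuting actions $\alpha$ of $G$ and $\beta$ of $H$. Its product with a kernel $E:H\to H'$ is
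\[
D*E:=(D\otimes E)\rtimes H:\ G\to H'.
\]
\end{defi}

The product is associative and respects Morita equivalence. Let $I_G:=C_0(G)$ with $(\alpha_g\beta_hF)(x)=F(g^{-1}xh)$. This is a unit, because $D*I_H\cong D\otimes\K(L^2(H))\sim D$. A $G$-algebra $X$ is a kernel $1\to G$, so $X*D$ is an $H$-algebra.

\begin{defi}
A kernel $D:G\to H$ is a {\bf duality} if there is a kernel $E:H\to G$ with $D*E\sim I_G$ and $E*D\sim I_H$. In that case $G$ and $H$ are called {\bf dual}.
\end{defi}

We may also read $D$ as a kernel $H\to G$. This transposition reverses products and preserves dualities, so every statement about $G$ has a counterpart for $H$. By $D^\op:H\to G$ we denote the transposed opposite algebra.

\begin{rem}\label{RemNatural}
Let $\Phi$ be any construction of $H$-algebras out of $G$-algebras. Assume that it carries along further commuting actions, respects Morita equivalence, and commutes with crossed products by the further actions and with tensor products by algebras on which $G$ acts trivially. Then $\Phi(X)\sim\Phi(X*I_G)\sim X*\Phi(I_G)$. So $\Phi$ is given by a kernel.
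\end{rem}

\begin{exa}
Let $L\subset G\times H$ be the graph of an isomorphism $G\cong H$, and let $\mu\in H^2(L,\U(1))$. We call $\Ind_L^{G\times H}\K_\mu\cong\K_\mu\otimes C_0(G)$ an {\bf elementary} kernel (see the appendix for $\K_\mu$). It tensors with $\K_\mu$ and transports the action to $H$. Hence it is a duality.
\end{exa}

Let $\Bim(D)$ be the category of $G\times H$-equivariant Hilbert $D$-modules with a non-degenerate, equivariant left action of $D$. Its morphisms are the equivariant, adjointable bimodule maps.

Let $\ZZ(G)$ be the category of covariant representations $U=(P,u)$ of $(C_0(G),G)$, where $G$ acts by conjugation. We write $U$ also for the Hilbert space and $\supp U$ for the support of $P$. The support is closed and invariant under conjugation. The objects supported in the unit element form the category $\Rep G$ of unitary representations. For $d\in D$ put
\[
\alpha_U(d):=(P\otimes\id)\big(g\mapsto\alpha_g(d)\big)\in{\rm M}(\K(U)\otimes D).
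\]
The Hilbert module $U\otimes D$ with the left action $\alpha_U$ and the group action $u_g\otimes\alpha_g\beta_h$ is an object $U\tri D$ of $\Bim(D)$. In the same way $V\in\ZZ(H)$ defines $\beta_V$ and $V\tri D$.

An equivariant Morita equivalence $(\M,\gamma)$ between $D$ and $D'$ induces an equivalence $\Bim(D)\simeq\Bim(D')$. It carries $U\tri D$ to $U\tri D'$, naturally in $U$. Indeed, $m\otimes\zeta\mapsto(P\otimes\id)(g\mapsto\gamma_g(m))\,\zeta$ is an isomorphism
\[
\M\otimes_{D'}(U\tri D')\cong U\otimes\M=(U\tri D)\otimes_D\M .
\]

\begin{lem}\label{LemCentre}
Let $D:G\to H$ be a duality with inverse $E$. Then both functors
\[
\ZZ(G)\xrightarrow{\ -\tri D\ }\Bim(D)\xrightarrow{\ -*E\ }\Bim(D*E)
\]
are equivalences.
\end{lem}

\begin{proof}
We first show that $-\tri I_G$ is an equivalence. Let $\E\in\Bim(I_G)$, and let $U$ be its fibre at the unit element. The second action $\beta$ trivialises the Hilbert module by $\xi\mapsto(x\mapsto(\beta_x\xi)(1))$. So $\E=U\otimes C_0(G)$, and the $\beta$-invariant adjointable operators are the constant ones. Hence the first action is $u_g\otimes\alpha_g$ for a unitary representation $u$. The left action is a field of representations $(\pi_x)_{x\in G}$, and $\beta$-equivariance says that $\pi_x=\pi_1\circ\beta_x$. Thus $\pi_x(F)=P(g\mapsto F(g^{-1}x))$ for a unique representation $P$. Now $\alpha$-equivariance says that $(P,u)$ is covariant. So $\E=U\tri I_G$, and the morphisms agree as well.

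Next, $\E*I_H\cong\E\otimes\K(L^2(H))$ naturally in $\E$, so $-*I_H$ is an equivalence. The same is true of $-*Y$ if $Y\sim I_H$, because for an equivalence bimodule $\M$ the bimodule $D*\M$ intertwines the two functors. Therefore in
\[
\Bim(D)\xrightarrow{*E}\Bim(D*E)\xrightarrow{*D}\Bim(D*E*D)\xrightarrow{*E}\Bim(D*E*D*E)
\]
any two consecutive functors compose to an equivalence. So all three are equivalences. Finally, $(U\tri D)*E=U\tri(D*E)$ and $D*E\sim I_G$. Hence the composition of the two functors in the lemma is an equivalence, and so is the first one.
\end{proof}

\subsection{Kernels over a Common Quotient}

Let $A\subset G$ and $B\subset H$ be closed normal subgroups, and let an identification $G/A=H/B=:Q$ be given. Then $G\times H$ acts transitively on $Q$ by $q\mapsto\bar gq\bar h^{-1}$. The stabiliser of $1$ is $G\times_QH$.

\begin{defi}
A kernel $D:G\to H$ {\bf over} $Q$ is a kernel with a continuous, equivariant map $\psi:\Prim D\to Q$. Its {\bf fibre} $D_0:A\to B$ is the quotient of $D$ with primitive ideal space $\psi^{-1}(1)$.
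\end{defi}

The fibre is a $G\times_QH$-algebra. By Lemma \ref{LemInd} we have $D\cong\Ind_{G\times_QH}^{G\times H}D_0$, and $D\cong\Ind_A^GD_0$ as a $G\times B$-algebra. The kernel $D^\op$ lies over $Q$ by the pointwise inverse of $\psi$.

\begin{lem}\label{LemFibre}
If $D:G\to H$ and $E:H\to H'$ are kernels over $Q$, then so is $D*E$, and $(D*E)_0\sim D_0*E_0$.
\end{lem}

\begin{proof}
The algebra $D\otimes E$ is fibred over $Q\times Q$, where $H$ acts by $(q,q')\mapsto(q\bar h^{-1},\bar hq')$. The product $qq'$ is invariant, so it makes $D*E$ a kernel over $Q$. Maximal tensor products and full crossed products are exact. Hence $(D*E)_0=Y\rtimes H$, where $Y$ is the restriction of $D\otimes E$ to the orbit $\{qq'=1\}\cong H/B$, and the fibre of $Y$ at $(1,1)$ is $D_0\otimes E_0$. Now apply Lemma \ref{LemInd} $(ii)$.
\end{proof}

\subsection{Lagrangian Subgroups and their Algebras}

In this section all groups are abelian and written additively. The double $\Omega_M:=M\times\widehat M$ of a group $M$ carries the quadratic form $(m,\chi)\mapsto\langle\chi,m\rangle$. A closed subgroup is {\bf Lagrangian} if the form is trivial on it and it equals its annihilator for the associated bicharacter. Such a subgroup is maximal among the subgroups on which the form is trivial. An {\bf isometry} $\phi:\Omega_A\to\Omega_B$ is an isomorphism of topological groups which preserves the forms. It defines the Lagrangian subgroup
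\[
\Lambda_\phi:=\big\{((a,b),(-\chi,\eta))\ \big|\ (b,\eta)=\phi(a,\chi)\big\}\subset\Omega_{A\times B}.
\]

A homomorphism $\kappa:N\to\widehat N$ is alternating if $\langle\kappa n,n\rangle=1$ for all $n$. If $N\subset M$ is closed, it defines the Lagrangian subgroup
\[
\Lambda_{N,\kappa}:=\{(n,\chi)\in N\times\widehat M\ |\ \chi|_N=\kappa n\}.
\]
Every Lagrangian $\Lambda$ whose projection $N$ to $M$ is closed has this form. For $\Lambda\cap\widehat M=N^\perp$, and $\Lambda/N^\perp\subset N\times\widehat N$ is a closed graph. In general, however, the projection is not closed.

To an $M$-algebra $(X,\alpha)$ we attach the group
\[
\Lambda(X):=\{(m,\chi)\ |\ \exists\,w\in\U{\rm M}(X):\ \Ad w=\alpha_m,\ \alpha_n(w)=\langle\chi,n\rangle w\ \ \forall n\in M\}.
\]
For $X\neq0$ the quadratic form is trivial on it, as $\alpha_m(w)=w$. We have $(m,-\chi)\in\Lambda(X)$ if and only if $U\tri X\cong X$ for the one-dimensional object $U=(m,\chi)$ of $\ZZ(M)$. So $\Lambda(X)$ is a Morita invariant.

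Now let $\tau:\Gamma\to\widehat\Gamma$ be alternating, and let $p:\Gamma\to\widehat M$ be a homomorphism with dual $\hat p:M\to\widehat\Gamma$. The twisted group algebra $C^*(\Gamma,\tau)$ of section \ref{SecCocycles} has canonical unitaries $w_\gamma$, and we let $M$ act on it:
\[
w_\gamma w_\delta w_\gamma^*=\langle\tau\gamma,\delta\rangle w_\delta,\qquad
\alpha_m(w_\gamma):=\langle p\gamma,m\rangle w_\gamma .
\]

\begin{defi}
This $M$-algebra {\bf presents} the Lagrangian $\Lambda\subset\Omega_M$ if
\[
s:\Gamma\times M\to\widehat\Gamma,\qquad s(\gamma;m):=\tau\gamma-\hat pm,
\]
is surjective and $\Lambda=\{(m,p\gamma)\ |\ s(\gamma;m)=0\}$.
\end{defi}

If $X$ presents $\Lambda$, the unitaries $w_\gamma$ show that $\Lambda\subset\Lambda(X)$, and maximality gives $\Lambda(X)=\Lambda$. Moreover, $\ker s\to\Lambda$ is an isomorphism. For if $\tau\gamma=0$ and $p\gamma=0$, then $\gamma$ annihilates the image of $s$.

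\begin{lem}\label{LemPush}
Let $f:N\to M$ be a homomorphism, let $\kappa$ be alternating on $N$, and let $N$ act on $C_0(M)$ by right translation. Then
\[
(C_0(M)\otimes\K_\kappa)\rtimes N\cong\K\otimes C^*(N\times\widehat M,\tau),
\]
with $p(n,\chi)=\chi$ and $s(n,\chi;m)=(\kappa n-\hat f\chi,\ fn-m)$. If $f$ is the inclusion of a closed subgroup, the second factor presents $\Lambda_{N,\kappa}$. In particular, $\Lambda(\Ind_N^M\K_\kappa)=\Lambda_{N,\kappa}$.
\end{lem}

\begin{proof}
Let $k_n$ implement the action of $n$ on $\K_\kappa$. The unitaries $w_n:=k_n\lambda_{-n}$ and $w_\chi:=\overline\chi\in{\rm M}(C_0(M))$ commute with $\K$. Their commutators are given by $\tau(n,\chi)=(\kappa n-\hat f\chi,fn)$, and the universal properties yield the isomorphism. For an inclusion $\hat f$ is surjective, hence so is $s$. The last assertion follows from Lemma \ref{LemInd} $(iii)$.
\end{proof}

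\begin{lem}\label{LemRecognise}
If $X$ presents $\Lambda_{N,\kappa}$, then $X\sim\Ind_N^M\K_\kappa$.
\end{lem}

\begin{proof}
Since $0\times N^\perp\subset\Lambda_{N,\kappa}\cong\ker s$, there is a homomorphism $j:N^\perp\to\Gamma$ with $\tau j=0$ and $pj=\id$. Its image $Z$ is closed, and $\tau$ induces $\bar\tau:\Gamma/Z\to Z^\perp$. Write $z\in Z^\perp$ as $\tau\gamma-\hat pm$. Evaluation on $Z$ shows that $m\in N$, and then $\hat pm\in\tau(\Gamma)$. So $\bar\tau$ is surjective. Its dual is $-\bar\tau$, so it is bijective.

The unitaries over $Z$ are central and can be chosen multiplicatively. They make $X$ an equivariant algebra over $C^*(N^\perp)=C_0(M/N)$. Its fibre is $C^*(\Gamma/Z,\bar\tau)$, which is an algebra of compact operators by Lemma \ref{LemBK}. Thus $X\cong\Ind_N^M\K_{\kappa'}$ for some $\kappa'$. Comparing the groups $\Lambda(\cdot)$ gives $\kappa'=\kappa$.
\end{proof}

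\begin{lem}\label{LemCompose}
Let $X:M\to A$ present $\Lambda\subset\Omega_M\times\Omega_A$, and let $D:A\to B$ present $\Lambda_\phi$. Then $X*D$ presents $(\id\times\phi)\Lambda$.
\end{lem}

\begin{proof}
We mark the data of $X$ and $D$ by the indices $1$ and $2$, and we write $p_i^A$ for the $\widehat A$-component of $p_i$. Then $X*D$ is the twisted group algebra of $\Gamma_1\times\Gamma_2\times A$ with the unitaries $w_{\gamma_1}w_{\gamma_2}\lambda_{-a}$. Their commutators give
\[
s(\gamma_1,\gamma_2,a;m,b)=\big(s_1(\gamma_1;m,a),\ s_2(\gamma_2;a,b),\ p_1^A\gamma_1+p_2^A\gamma_2\big).
\]
We can prescribe the first entry by a choice of $(\gamma_1,m,a)$. As $s_2$ and $\ker s_2\to\Omega_A$ are surjective, we can then prescribe the other two by a choice of $(\gamma_2,b)$. So $s$ is surjective, and its null space gives $(\id\times\phi)\Lambda$.
\end{proof}

We return to arbitrary groups $G$ and $H$.

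\begin{prop}\label{PropCriterion}
Let $D:G\to H$ be a kernel over $Q=G/A=H/B$ with $A$ and $B$ abelian. If $D_0$ is $A\times B$-equivariantly Morita equivalent to an algebra which presents some $\Lambda_\phi$, then $D$ is a duality.
\end{prop}

\begin{proof}
Passing to the opposite algebra replaces $\tau$ by $-\tau$. So if $X$ presents $\Lambda_\phi$, then $X^\op$ presents $\Lambda_{\phi^{-1}}$. By Lemma \ref{LemCompose} the product $X*X^\op$ presents $\Lambda_\id=\Lambda_{\Delta,0}$, where $\Delta\subset A\times A$ is the diagonal. By Lemma \ref{LemRecognise} it is equivalent to $I_A$.

Hence $Y:=D*D^\op$ is a kernel over $Q$ with $Y_0\sim I_A$. For each of its two $G$-actions we have $Y\cong\Ind_A^GY_0$. So $\Prim Y\cong G$ for either action, and the primitive quotients of $Y$ are algebras of compact operators. The stabiliser of a primitive ideal in $G\times G$ is therefore the graph of an automorphism, and $Y$ is elementary by Lemma \ref{LemInd} $(i)$. Likewise $D^\op*D$ is elementary. So $D$ has a right and a left inverse.
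\end{proof}

\subsection{Triples}

A class $\mu\in H^2(S,\U(1))$ defines an alternating homomorphism $\kappa$ on each closed abelian subgroup of $S$, its commutator (section \ref{SecCocycles}).

\begin{defi}
A {\bf triple} $(S,\pi,\mu)$ connecting $G$ and $H$ consists of a group $S$, a pair $\pi=(\pi_G,\pi_H)$ of surjective homomorphisms
\[
G\xleftarrow{\ \pi_G\ }S\xrightarrow{\ \pi_H\ }H
\]
and a class $\mu\in H^2(S,\U(1))$. We require the {\bf Poincar\'e condition}: the groups $N_G:=\ker\pi_G$ and $N_H:=\ker\pi_H$ generate an abelian subgroup, and $\kappa$ induces an isomorphism $N_G\to\widehat{N_H}$.
\end{defi}

The condition is symmetric in $G$ and $H$. The group $S$ has the role of the correspondence space of a T-duality triple, and $\mu$ that of the Poincar\'e bundle. We do not require that $\pi:S\to G\times H$ is injective or has closed image. Let $S$ act on $G\times H$ by right translation and let $G\times H$ act by left translation. Then
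\[
D(S,\pi,\mu):=(C_0(G\times H)\otimes\K_\mu)\rtimes S
\]
is a kernel $G\to H$.

\begin{thm}\label{ThmTripleDuality}
For each triple, $D=D(S,\pi,\mu)$ is a duality. For a $G$-algebra $X$ the $C^*$-algebra $X*D$ is Morita equivalent to $(X\otimes\K_\mu)\rtimes N_H$.
\end{thm}

\begin{proof}
{\bf Step 1:} Let $S$ be abelian. We show that the twisted group algebra of Lemma \ref{LemPush} presents
\begin{equation}\label{EqTripleLagrangian}
\{(\pi n,\chi)\in\Omega_{G\times H}\ |\ \kappa n=\hat\pi\chi\},
\end{equation}
and that this group is $\Lambda_\phi$ for an isometry $\phi$. Given $(g,\chi_G)\in\Omega_G$ and $z\in\widehat S$, consider the equations
\[
\pi_Gn=g,\qquad\kappa n-\hat\pi_G\chi_G-\hat\pi_H\chi_H=z
\]
for $(n,\chi_H)$. The first one confines $n$ to a coset of $N_G$. By the Poincar\'e condition exactly one element of this coset solves the restriction of the second equation to $N_H$. Then exactly one $\chi_H\in\widehat H=N_H^\perp$ solves the second equation. Hence $s$ is surjective and $\ker s\to\Omega_G$ is an isomorphism. By symmetry so is $\ker s\to\Omega_H$. The quadratic form is trivial on (\ref{EqTripleLagrangian}) because $\kappa$ is alternating. This proves the claim.

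\medskip\noindent
{\bf Step 2:} In general let $N$ be the closure of $N_GN_H$, and put $A:=N/N_G$, $B:=N/N_H$ and $Q:=S/N=G/A=H/B$. The map $(g,h)\mapsto\bar g\bar h^{-1}$ is $S$-invariant. It makes $D$ a kernel over $Q$ with fibre $(C_0(G\times_QH)\otimes\K_\mu)\rtimes S$. Lemma \ref{LemInd} $(ii)$, applied to the projection $G\times_QH\to Q$, gives
\[
D_0\sim(C_0(A\times B)\otimes\K_\kappa)\rtimes N .
\]
This is the kernel of an abelian triple connecting $A$ and $B$. By Step 1 and Proposition \ref{PropCriterion}, $D$ is a duality.

Finally, $X*I_G\sim X$ gives $X*D\sim(X\otimes\K_\mu\otimes C_0(H))\rtimes S$, and Lemma \ref{LemInd} $(ii)$ applies to $H=S/N_H$.
\end{proof}

If $N_H\cong\R^n$, the duality therefore shifts K-theory by $n$, by the Connes--Thom isomorphism \cite{Co}.

\begin{exa}\label{ExaTakai}
Let a group $R$ act on an abelian group $A$. The Heisenberg cocycle of $A\times\widehat A$ is invariant, so it extends to $S=(A\times\widehat A)\rtimes R$. This triple connects $A\rtimes R$ and $\widehat A\rtimes R$. For $R=1$ it gives Takai duality.
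\end{exa}

\begin{exa}
Let $G=H=\T^n$, and let $\vartheta:\Z^n\to\T^n$ be alternating. Take $S=\T^n\times\T^n\times\Z^n$ with its first two projections and
\[
\langle\kappa(t,t',k),(r,r',l)\rangle=\langle k,r-r'\rangle\,\langle l,t-t'\rangle^{-1}\,\langle\vartheta k,l\rangle .
\]
The group (\ref{EqTripleLagrangian}) consists of all $((t,t'),(k,-k))$ with $t-t'=\vartheta k$. It is also presented by the non-commutative torus $C^*(\Z^n,\vartheta)$, which is the kernel of Rieffel's deformation \cite{Ri}. For irrational $\vartheta$ this duality is not of type I.
\end{exa}

\section{Duality}\label{SecDuality}

So far we have constructed dualities out of group theoretic data. We now start with an arbitrary duality and recover these data.

\subsection{The Structure of a Duality}

Let $D:G\to H$ be a duality. We call $U\in\ZZ(G)$ and $V\in\ZZ(H)$ {\bf partners} if $U\tri D\cong V\tri D$. By polar decomposition this means that there is a unitary $W:U\otimes D\to V\otimes D$ of Hilbert modules with
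\begin{equation}\label{EqPartners}
W\alpha_U(d)=\beta_V(d)W,\qquad\alpha_g(W)=Wu_g,\qquad\beta_h(W)=v_h^{-1}W.
\end{equation}
Here $\alpha_g$ and $\beta_h$ act on the $D$-leg of $W$. By Lemma \ref{LemCentre} and its transpose, each object on either side has a partner, unique up to isomorphism. Moreover, for two pairs of partners,
\begin{equation}\label{EqHom}
W'\,({\rm Hom}(U,U')\otimes1)\,W^*={\rm Hom}(V,V')\otimes1 .
\end{equation}

\begin{thm}\label{ThmStructure}
Let $D:G\to H$ be a duality. Then there are closed abelian normal subgroups $A\subset G$, $B\subset H$ and an identification $G/A=H/B=Q$ such that $D$ is a kernel over $Q$ and its fibre $D_0:A\to B$ is a duality. If $A$ and $B$ are trivial, then $D$ is elementary.
\end{thm}

\begin{proof}
Let $A$ be the closed subgroup generated by the supports of the partners of all objects of $\Rep H$. Define $B$ symmetrically. Both are normal. Step 1 shows that they are abelian, Steps 2 and 3 construct the map to the common quotient, and Step 4 deals with the fibre.

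\medskip\noindent
{\bf Step 1:} $A$ and $B$ are abelian.

For $U=(P,u)$ and $U'=(P',u')$ in $\ZZ(G)$ define unitaries on $U\otimes U'$ by
\[
R_{12}:=(P\otimes\id)(g\mapsto u'_g),\qquad R_{21}:=(\id\otimes P')(g\mapsto u_g).
\]
We write $U\perp U'$ if $R_{12}R_{21}=1$. A bounded, $*$-strongly continuous operator function is annihilated by $P\otimes\id$ if and only if it vanishes on $\supp U$. This has two consequences.
\begin{itemize}
\item[(a)] If $U\in\Rep G$, then $R_{12}=1$. So $U\perp U'$ if and only if $u$ is trivial on $\supp U'$.
\item[(b)] If $U\perp U'$, then $R_{12}=R_{21}^*$ commutes with $1\otimes P'(C_0(G))$. So $u'_g$ commutes with $P'$ for all $g\in\supp U$. By covariance, each element of $\supp U$ commutes with each element of $\supp U'$.
\end{itemize}
Let $(V,W)$ and $(V',W')$ be partners of $U$ and $U'$, and let $\tilde R_{12},\tilde R_{21}$ be the corresponding unitaries on $V\otimes V'$. The first equation in (\ref{EqPartners}) extends to multipliers, so we may apply it to the $D$-leg of $W'$. The other two equations give $\alpha_U(W')=W'_{23}R_{12}$ and $\beta_V(W')=\tilde R_{12}^*W'_{23}$. We obtain
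\begin{equation}\label{EqBraid}
\tilde R_{12}\,W_{13}W'_{23}\,R_{12}=W'_{23}W_{13}.
\end{equation}
Exchanging the two pairs gives $\tilde R_{21}W'_{23}W_{13}R_{21}=W_{13}W'_{23}$. Together,
\[
(\tilde R_{21}\tilde R_{12})\,W_{13}W'_{23}\,(R_{12}R_{21})=W_{13}W'_{23}.
\]
Hence $U\perp U'$ if and only if $V\perp V'$. By (a) we have $V\perp V'$ for all $V,V'\in\Rep H$. By (b) the supports of their partners commute. So $A$ is abelian, and by symmetry so is $B$.

\medskip\noindent
{\bf Step 2:} An object $U\in\Rep G$ has its partner $V$ in $\Rep H$ if and only if $u$ is trivial on $A$.

By (a), $u$ is trivial on $A$ if and only if $U\perp U'$ for all partners $U'$ of objects of $\Rep H$. This means that $V\perp V'$ for all $V'\in\Rep H$. By (a) again, it means that all representations of $H$ are trivial on $\supp V$, that is, $V\in\Rep H$. By symmetry, the partners of $\Rep(G/A)$ are exactly the objects of $\Rep(H/B)$.

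\medskip\noindent
{\bf Step 3:} $D$ is a kernel over $G/A\cong H/B$.

Let $U\in\Rep(G/A)$. Then $W$ commutes with $D$, so its matrix coefficients are central multipliers. By the Dauns--Hofmann theorem they are continuous functions on $\Prim D$. In an irreducible representation of $D$ with primitive ideal $x$, the unitary $W$ becomes $W(x)\otimes1$. So we have a weakly continuous family of unitaries $W(x):U\to V$, and (\ref{EqPartners}) reads
\begin{equation}\label{EqFamily}
W(gx)=W(x)u_g^{-1},\qquad W(hx)=v_hW(x).
\end{equation}
Fix $x_0\in\Prim D$ and put $T_U(x):=W(x)^*W(x_0)$. For an intertwiner $t:U\to U'$ the operator $W'(x)tW(x)^*$ does not depend on $x$, by (\ref{EqHom}). Hence $T_{U'}(x)t=tT_U(x)$. In particular, $T_U$ does not depend on the choice of $(V,W)$. The unitary $W_{13}W'_{23}$ makes $U\otimes U'$ and $V\otimes V'$ partners, so $T_{U\otimes U'}=T_U\otimes T_{U'}$.

Let $\lambda$ be the regular representation of $G/A$. By naturality $T_\lambda(x)$ lies in the group von Neumann algebra. Naturality for Fell's isomorphism $\lambda\otimes\lambda\cong\lambda\otimes1$ shows that its coproduct is $T_{\lambda\otimes\lambda}(x)=T_\lambda(x)\otimes T_\lambda(x)$. By Lemma \ref{LemEymard} we have $T_\lambda(x)=\lambda_{\psi(x)}$ for a continuous map $\psi:\Prim D\to G/A$. Naturality for $\lambda\otimes u\cong\lambda\otimes1$ then gives $T_U(x)=u_{\psi(x)}$ for all $U\in\Rep(G/A)$.

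Put $\theta(h):=\psi(hx_0)^{-1}$. From (\ref{EqFamily}) we get
\[
W(x_0)^*v_hW(x_0)=u_{\theta(h)},\qquad\psi(gx)=\bar g\,\psi(x),\qquad\psi(hx)=\psi(x)\,\theta(h)^{-1}.
\]
So $\theta$ is a continuous homomorphism $H/B\to G/A$. The transposed argument, with $W^*$ in place of $W$, gives $\theta':G/A\to H/B$ with $W(x_0)u_gW(x_0)^*=v_{\theta'(g)}$. Representations separate points, so $\theta'$ is inverse to $\theta$. We identify the two quotients by $\theta$.

\medskip\noindent
{\bf Step 4:} The fibre is a duality.

Let $E$ be the inverse of $D$, and let $B'\subset H$ and $A'\subset G$ be its subgroups. We claim that $B'=B$ and $A'=A$. Let $V\in\Rep(H/B)$, and let $U\in\Rep(G/A)$ be its partner for $D$. For the kernel $I_G$ the representation $U$ is its own partner, by the function $W(x)=u_x^{-1}$. So the same holds for $D*E$. Thus
\[
D*(V\tri E)=(V\tri D)*E\cong(U\tri D)*E\cong D*(U\tri E).
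\]
The transpose of Lemma \ref{LemCentre} gives $V\tri E\cong U\tri E$. By Step 2 for $E$, the representation $v$ is trivial on $B'$. Hence $B'\subset B$. The other three inclusions follow by transposition and by exchanging $D$ and $E$.

So $D$ and $E$ are both kernels over $H/B$. They may use different identifications of $H/B$ with $G/A$, which does no harm. By Lemma \ref{LemFibre}, $D_0*E_0$ is equivalent to the fibre of $I_G$ for a map $G\to G/A$ which is equivariant under left translation. This fibre is $C_0(gA)$ for some $g\in G$, with $A\times A$ acting by left and right translation. It is an elementary kernel. In the same way $E_0*D_0$ is a duality. Therefore $D_0$ is a duality.

If $A$ and $B$ are trivial, then $D_0\otimes E_0$ is an algebra of compact operators. For irreducible representations $\rho$ of $D_0$ and $\rho'$ of $E_0$, the irreducible representation $\rho\otimes\rho'$ is then faithful and takes compact values. So the same is true of $\rho$. Thus $D_0\cong\K$, and $D$ is elementary.
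\end{proof}

\subsection{The Case of Abelian Groups}

We first attach a triple to an isometry $\phi:\Omega_A\to\Omega_B$. Let $M:=A\times B$, and let $C\subset A$ be a compact subgroup. Put
\begin{equation}\label{EqLambdaPrime}
\Lambda':=\big\{((\chi|_C,\,m-c),(c,\chi))\ \big|\ (m,\chi)\in\Lambda_\phi,\ c\in C\big\}\subset\Omega_{\widehat C\times M}.
\end{equation}
This group is Lagrangian, being the image of $(0\times C)\times\Lambda_\phi$ under the isometry $((\xi,m),(c,\chi))\mapsto((\xi+\chi|_C,m-c),(c,\chi))$. Let $N$ be its projection to $\widehat C\times M$.

\begin{lem}\label{LemAbelianTriple}
\begin{itemize}
\item[$(i)$] If $A/C$ is the product of a vector group and a discrete group, then $N$ is closed.
\item[$(ii)$] Let $N$ be closed, so that $\Lambda'=\Lambda_{N,\kappa}$. Then $N$ with the projection $\pi:N\to A\times B$ and with $\kappa$ is a triple. Its Lagrangian subgroup (\ref{EqTripleLagrangian}) is $\Lambda_\phi$.
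\end{itemize}
\end{lem}

\begin{proof}
$(i)$ Let $C^\perp\subset\widehat A$ be the annihilator of $C$, and let $J:=\phi^{-1}(0\times\widehat B)$. The preimage of $N$ under the quotient map $\Omega_M\to\widehat C\times M$ is $\Lambda_\phi+C+C^\perp+\widehat B$. This is also the preimage of $J+(C\times C^\perp)$ under
\[
\Omega_M\to\Omega_A,\qquad((a,b),(\chi,\eta))\mapsto(a,-\chi)-\phi^{-1}(b,\eta),
\]
a map with null space $\Lambda_\phi$. So it suffices to show that $J+(C\times C^\perp)$ is closed.

By the structure theorem $A=\R^n\times A_1$, where $A_1$ has a compact open subgroup. By assumption $C$ is open in $A_1$. Hence $O:=(\R^n\times C)\times C^\perp$ is an open subgroup of $\Omega_A$, and it is the product of a vector group and a compact group. Its closed subgroup $J\cap O$ is the product of $\R^k\times\Z^l$ and a compact group.

We claim that $l=0$. Otherwise there is a non-zero homomorphism $J\cap O\to\Z$. It extends to a homomorphism from $J$ to the discrete group $\Q$, which is continuous because $J\cap O$ is open in $J$. Since $J$ is a direct factor of $\Omega_A$, it extends further to $\Omega_A$. But $O$ has no non-zero continuous homomorphism to $\Q$. So $l=0$.

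Therefore the image of $J\cap O$ in $O/(C\times C^\perp)=\R^n$ is a linear subspace. So $J+(C\times C^\perp)$ meets the open subgroup $O$ in a closed set, and hence it is closed.

$(ii)$ The group $\Lambda_\phi$ projects onto $\Omega_A$ and onto $\Omega_B$. In particular, $N$ projects onto $A$ and onto $B$. The null spaces are $N_A\subset\widehat C\times B$ and $N_B\subset\widehat C\times A$. For $n=(\chi|_C,m-c)$ as in (\ref{EqLambdaPrime}), the character $\kappa n$ is the restriction of $(c,\chi)$.

A character of $N_B$ extends to some $(c,\chi_A)\in C\times\widehat A$. Choose $(m,\chi)\in\Lambda_\phi$ with $\Omega_A$-component $(c,\chi_A)$. Then $n\in N_A$, and $\kappa n$ restricts to the given character. Similarly, a character of $N_A$ extends to some $(c,\chi_B)$, and we choose $(m,\chi)$ with $\Omega_B$-component $(0,\chi_B)$. Then $n\in N_B$, and $\kappa n$ restricts to the given character. So $N_A\to\widehat{N_B}$ and its dual are both surjective. This is the Poincar\'e condition.

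The elements with $c=0$ show that (\ref{EqTripleLagrangian}) contains $\Lambda_\phi$. By maximality the two are equal.
\end{proof}

\begin{thm}\label{ThmAbelian}
A group which is dual to an abelian group is abelian. For each duality $D:A\to B$ of abelian groups we have $\Lambda(D)=\Lambda_\phi$ for an isometry $\phi$. This defines a bijection
\[
\{\text{dualities }A\to B\}/\!\sim\ \ \cong\ \ \{\text{isometries }A\times\widehat A\to B\times\widehat B\}
\]
which turns products into compositions.
\end{thm}

\begin{proof}
Let $A$ be abelian. Then the irreducible objects of $\ZZ(A)$ are the one-dimensional ones $(a,\chi)\in\Omega_A$. Let $V$ be an irreducible representation of a dual group. By (\ref{EqHom}) its partner $U$ is irreducible. For $U'=U$, equation (\ref{EqBraid}) says that $W_{23}W_{13}$ is a scalar multiple of $W_{13}W_{23}$. These two unitaries differ by the flip of $V\otimes V$. So the flip is a scalar and $\dim V=1$. By the Gelfand--Raikov theorem the dual group is abelian.

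By (\ref{EqPartners}), with $w=W^*$, the objects $(a,\chi)$ and $(b,\eta)$ are partners if and only if $((a,-b),(-\chi,\eta))\in\Lambda(D)$. Hence $\Lambda(D)$ projects bijectively to $\Omega_A$ and to $\Omega_B$. So it comes from an isomorphism $\phi$ of abstract groups which preserves the forms. The elements $(m,\chi,w)$ in the definition of $\Lambda(D)$ form a closed subgroup of $\Omega_{A\times B}\times\U{\rm M}(D)$, which is Polish for the strict topology. Its projections onto $\Omega_A$ and $\Omega_B$ are open by the open mapping theorem. So $\phi$ is a homeomorphism.

Let $E:B\to B'$ be a second duality. Suppose that $w$ represents $((a,b),(-\chi,\eta))\in\Lambda(D)$ and that $w'$ represents $((b,b'),(-\eta,\eta'))\in\Lambda(E)$. Then $w\otimes w'$ is $B$-invariant, and $(w\otimes w')\lambda_{-b}$ represents $((a,b'),(-\chi,\eta'))\in\Lambda(D*E)$. So products become compositions.

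For injectivity it is now enough to consider $D:A\to A$ with $\phi=\id$. Then every character, on either side, has a character as its partner. By Step 2 above both subgroups in Theorem \ref{ThmStructure} are trivial. So $D=\Ind_L^{A\times A}\K_\kappa$ is elementary. Lemma \ref{LemPush} gives $\Lambda_{L,\kappa}=\Lambda_\id$. Hence $L$ is the diagonal, $\kappa=0$ and $D\sim I_A$.

Finally, every abelian group $A$ has a subgroup $C$ as in Lemma \ref{LemAbelianTriple} $(i)$. Surjectivity follows from that lemma and Step 1 of Theorem \ref{ThmTripleDuality}.
\end{proof}

We write $D_\phi$ for the duality of $\phi$. By the last part of the proof we may take it to be an algebra which presents $\Lambda_\phi$.

\begin{cor}\label{CorAll}
Let $G$ and $H$ be arbitrary groups. A kernel $D:G\to H$ is a duality if and only if
\[
D\cong\Ind_{G\times_QH}^{G\times H}D_0,
\]
where $Q=G/A=H/B$ for closed abelian normal subgroups $A$ and $B$, and $D_0\sim D_\phi$ as an $A\times B$-algebra for an isometry $\phi:\Omega_A\to\Omega_B$. In this case $\phi$ is $Q$-equivariant, and $X*D\sim(X\otimes D_\phi)\rtimes A$ as $B$-algebras for every $G$-algebra $X$.
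\end{cor}

\begin{proof}
Combine Theorems \ref{ThmStructure} and \ref{ThmAbelian} with Proposition \ref{PropCriterion}. The group $G\times_QH$ acts on $D_0$ and normalises $A\times B$, so it preserves $\Lambda(D_0)$. The last formula is Lemma \ref{LemInd} $(ii)$.
\end{proof}

\begin{cor}
Let $G$ have no abelian normal subgroup except $1$. Then every duality $G\to H$ is elementary. In particular, $H\cong G$, and the classes of dualities $G\to G$ form the group $H^2(G,\U(1))\rtimes{\rm Out}(G)$.
\end{cor}

\begin{proof}
If $A$ is trivial, then so is $\Omega_B$. The class of an elementary kernel determines $(L,\mu)$ up to conjugation in $G\times H$, and inner automorphisms act trivially on $H^2$.
\end{proof}

This applies, for instance, to connected semisimple Lie groups with trivial centre, to ${\rm PSL}_n(\Q_p)$ and to non-abelian free groups. The next corollary concerns the fibres $A/N$ of the bundles in \cite{Sch}.

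\begin{cor}
Let $N\subset A$ and $N'\subset B$ be lattices in abelian groups. Then $C(A/N)*D_\phi\sim C(B/N')$ if and only if $\phi(N\times N^\perp)=N'\times N'^\perp$. In particular, $\R^n$ is dual only to itself, its dualities form $O(n,n;\R)$, and those which preserve $C(\R^n/\Z^n)$ form $O(n,n;\Z)$.
\end{cor}

\begin{proof}
By Lemmata \ref{LemPush} and \ref{LemCompose} the left hand side is equivalent to an algebra which presents $\phi(\Lambda_{N,0})$. Now use Lemma \ref{LemRecognise} and the Morita invariance of $\Lambda(\cdot)$.
\end{proof}

\subsection{The Relation to Triples}

The kernel of a duality need not be induced from an algebra of compact operators. We now show that it becomes so after a crossed product by a suitable compact group.

\begin{thm}\label{ThmDualityTriple}
Let $D:G\to H$ be a duality.
\begin{itemize}
\item[$(i)$] If $G$ has a compact normal subgroup with Lie quotient, then $D\sim D(S,\pi,\mu)$ for a triple. So $H$ is dual to $G$ if and only if a triple connects them.
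\item[$(ii)$] For arbitrary $G$, the algebra $D$ is of type I if and only if $D\sim D(S,\pi,\mu)$ for a triple in which $S$ is a closed subgroup of $G\times H$. This triple is unique up to conjugation in $G\times H$.
\item[$(iii)$] If $G$ is a Lie group without non-trivial normal tori, for instance a discrete group, then $D$ is of type I.
\end{itemize}
\end{thm}

\begin{proof}
Let $A,B,Q,\phi$ be as in Corollary \ref{CorAll}, let $M=A\times B$, and let $(\Gamma,\tau,p)$ be the data of $D_\phi$.

\medskip\noindent
{\bf Step 1:} We choose a compact $C\subset A$, normal in $G$, such that the projection $N$ of (\ref{EqLambdaPrime}) is closed.

In case $(i)$ the image of $A$ in the Lie quotient is a closed abelian subgroup. So it is the product of a vector group, a torus and a discrete group, and the torus is characteristic. Let $C$ be the preimage of the torus in $A$. In case $(iii)$ take $C=0$. In both cases Lemma \ref{LemAbelianTriple} $(i)$ applies. If $D$ is of type I, take $C=0$ as well. Then $D_\phi$ is of type I, so $\tau(\Gamma)$ is closed by Lemma \ref{LemBK}, and $N=\hat p^{-1}(\tau(\Gamma))$ is closed.

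\medskip\noindent
{\bf Step 2:} We compute $Y:=D\rtimes C$.

Let $g\in G$ act on $Y$ by $d\lambda_c\mapsto\alpha_g(d)\lambda_{gcg^{-1}}$, and let $\xi\in\widehat C$ act by $d\lambda_{-c}\mapsto\langle\xi,c\rangle d\lambda_{-c}$. Then $Y$ is a kernel $\widehat C\rtimes G\to H$ over $Q$. Its fibre is $Y_0=D_0\rtimes C\sim D_\phi\rtimes C$. The latter is the twisted group algebra of $\Gamma\times C$ with the unitaries $w_\gamma\lambda_{-c}$. As a $\widehat C\times M$-algebra it has
\[
p'(\gamma,c)=(c,p\gamma),\qquad s'(\gamma,c;\xi,m)=\big(\tau\gamma-\hat p(m+c),\ (p\gamma)|_C-\xi\big).
\]
So it presents $\Lambda'=\Lambda_{N,\kappa}$. By Lemma \ref{LemRecognise} we get $Y_0\sim\Ind_N^{\widehat C\times M}\K_\kappa$.

Hence $\Prim Y$ is locally compact and Hausdorff, the group $\Sigma:=(\widehat C\rtimes G)\times H$ acts transitively on it, and the primitive quotients are algebras of compact operators. Let $S\subset\Sigma$ be the stabiliser of a point of $\Prim Y_0$. By Lemma \ref{LemInd} $(i)$,
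\[
Y\cong\Ind_S^\Sigma\K_\mu
\]
for some $\mu\in H^2(S,\U(1))$. We have $S\cap(\widehat C\times M)=N$, and $\mu$ has the commutator $\kappa$ on $N$.

\medskip\noindent
{\bf Step 3:} $S$ with the projection $\pi:S\to G\times H$ and with $\mu$ is a triple for $D$.

The group $S$ lies in $(\widehat C\rtimes G)\times_QH$. It maps onto $Q$, because $\widehat C\times M$ is already transitive on $\Prim Y_0$. The null space of $S\to Q$ is $N$. Now Lemma \ref{LemAbelianTriple} $(ii)$ shows that $\pi_G$ and $\pi_H$ are surjective, and that their null spaces $N_A$ and $N_B$ satisfy the Poincar\'e condition.

Takai duality identifies $Y\rtimes\widehat C$ with the compact operators on $L^2(C,D)$. This identification is equivariant for the action $((g,h)\zeta)(c)=\alpha_g\beta_h(\zeta(g^{-1}cg))$ on the module. So $Y\rtimes\widehat C\sim D$ as $G\times H$-algebras. Using Lemma \ref{LemInd} $(iii)$ and $(iv)$ we find
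\[
D\sim Y\rtimes\widehat C\sim\big((C_0(\Sigma)\rtimes\widehat C)\otimes\K_\mu\big)\rtimes S\sim(C_0(G\times H)\otimes\K_\mu)\rtimes S .
\]
This proves $(i)$.

If $C=0$, then $S$ is closed in $G\times H$. Conversely, the kernel of such a triple is equivalent to $\Ind_S^{G\times H}\K_\mu$. This algebra is of type I, and $(S,\mu)$ is the stabiliser of a primitive ideal with its Mackey obstruction. This proves $(ii)$ and $(iii)$.
\end{proof}

\begin{exa}
Every duality of $G={\rm SU}(2)$ is elementary. Indeed, we can take $S\subset G\times H$, and then $N_H$ lies in the centre $\Z/2$. If $N_H\neq1$, then $N_G\cong\Z/2$ and $S\cong{\rm SU}(2)\times N_G$. The commutator with the generator of $N_G$ is a character of $S$. It is trivial on both factors, which contradicts the Poincar\'e condition.
\end{exa}

\subsection{The Case of Simply Connected Lie Groups}

For a real Lie algebra $\fg$ let $T^*\fg:=\fg\ltimes\fg^*$ be the semi-direct product for the coadjoint action, with the quadratic form $(x,\xi)\mapsto\xi(x)$.

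\begin{thm}\label{ThmLie}
Two connected, simply connected Lie groups $G$ and $H$ are dual if and only if there is an isometric isomorphism of Lie algebras $T^*\fg\cong T^*\fh$. In this case there is a duality $D$ and a number $n$ with $K_i(X*D)\cong K_{i+n}(X)$ for all $G$-algebras $X$.
\end{thm}

\begin{proof}
We first restate the condition. The automorphism $(x,\xi)\mapsto(x,-\xi)$ reverses the form. So isometric isomorphisms correspond to Lagrangian subalgebras $\fl\subset T^*\fg\oplus T^*\fh$ which meet both summands in $0$. Every Lagrangian subspace has the form
\[
\fl=\{(x,\xi)\ |\ x\in\fs,\ \xi|_\fs=\omega(x,\cdot)\}
\]
for a subspace $\fs\subset\fg\oplus\fh$ with an alternating form $\omega$. It is a subalgebra if and only if $\fs$ is a subalgebra and
\[
\omega([x,y],z)=\omega(x,[y,z])-\omega(y,[x,z]),
\]
that is, $\omega$ is a 2-cocycle. Put $\fn_G:=\fs\cap\fh$ and $\fn_H:=\fs\cap\fg$. Then $\fl\cap T^*\fg=0$ if and only if $\fs\to\fg$ is surjective and no non-zero $x\in\fn_H$ has $\omega(x,\fn_G)=0$. The same holds with $\fg$ and $\fh$ exchanged. So the condition of the theorem is equivalent to the following one.
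\begin{itemize}
\item[$(*)$] There are a subalgebra $\fs\subset\fg\oplus\fh$ which projects onto both summands and a 2-cocycle $\omega$ on $\fs$ which pairs $\fn_G$ and $\fn_H$ perfectly.
\end{itemize}

Let $G$ and $H$ be dual. Connected normal Lie subgroups of a simply connected Lie group are closed and simply connected \cite[Ch.~XII]{Ho}. So neither group has a non-trivial normal torus. By Theorem \ref{ThmDualityTriple} there is a triple with $S$ closed in $G\times H$. The class $\mu$ is a central extension of the Lie group $S$, and we let $\omega$ be a cocycle for the extension of Lie algebras. The identity components of $N_G$ and $N_H$ are vector groups. Since $N_G\cong\widehat{N_H}$ and neither contains a torus, $\kappa$ pairs these vector groups perfectly. On them $\kappa$ is the exponential of a non-zero multiple of $\omega$. This gives $(*)$.

Conversely, assume $(*)$. The ideals $\fn_G$ and $\fn_H$ commute. By the cocycle identity $[\fn_G,\fn_G]$ pairs trivially with $\fn_H$, so $\fn_G$ is abelian. So is $\fn_H$. Let $S$ be the simply connected group of $\fs$. It maps onto $G$ and $H$, and the null spaces are connected because $G$ and $H$ are simply connected. So they are the commuting vector groups of $\fn_G$ and $\fn_H$. The simply connected group of the central extension $\fs\oplus_\omega\R$ is a central extension of $S$ by $\R$. Dividing by $\Z$ we obtain a class $\mu$ whose commutator on $N_G\times N_H$ is $e^{\pm2\pi i\omega}$. This is a triple. Theorem \ref{ThmTripleDuality} and the Connes--Thom isomorphism finish the proof, with $n=\dim\fn_H$.
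\end{proof}

\begin{exa}
By Example \ref{ExaTakai} the two groups $\R^2\rtimes\R$ with the weights $(1,1)$ and $(1,-1)$ are dual. So dual groups need not be isomorphic, and one of them may be unimodular while the other is not.
\end{exa}

\appendix
\section{Notation and Standard Facts}

For crossed products, Takai duality and equivariant Morita equivalence we refer to \cite{Wi}. For crossed products of bimodules and their compatibility with tensor products of bimodules see \cite{EKQR}.

\subsection{Induced Algebras and the Regular Representation}

\begin{lem}\label{LemInd}
Let $L\subset\Sigma$ be a closed subgroup. Let $Y$ be a $\Sigma$-algebra with a continuous, equivariant map $\Prim Y\to\Sigma/L$, and let $Y_0$ be the fibre over the coset $L$.
\begin{itemize}
\item[$(i)$] $Y\cong\Ind_L^\Sigma Y_0$ and $\Prim Y\cong\Sigma\times_L\Prim Y_0$.
\item[$(ii)$] $Y\rtimes\Sigma\sim Y_0\rtimes L$. This is equivariant for any further action on $Y$ which commutes with $\Sigma$ and preserves the fibres.
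\item[$(iii)$] $Y\sim(C_0(\Sigma)\otimes Y_0)\rtimes L$ as $\Sigma$-algebras.
\item[$(iv)$] If $L$ is normal and acts by left translation, then $C_0(\Sigma)\rtimes L\sim C_0(\Sigma/L)$. This is equivariant for left and right translation by $\Sigma$.
\end{itemize}
\end{lem}

Part $(i)$ is Echterhoff's theorem \cite{Ec}. The other parts are cases of the imprimitivity theorems of Green and Raeburn \cite[Ch.~4]{Wi}. The bimodules are completions of $C_c(\Sigma,Y_0)$ and $C_c(\Sigma)$. The further groups act on these pointwise or by translation, rescaled by a modular factor where necessary.

\begin{lem}[\cite{Ey}]\label{LemEymard}
Let $\lambda$ be the regular representation of a group $Q$, and let $\Delta(\lambda_q)=\lambda_q\otimes\lambda_q$ be the coproduct of $\lambda(Q)''$. Then $q\mapsto\lambda_q$ is a homeomorphism from $Q$ onto the set of non-zero $T\in\lambda(Q)''$ with $\Delta(T)=T\otimes T$, in the weak topology.
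\end{lem}

\subsection{Cocycles and Twisted Group Algebras}\label{SecCocycles}

By $H^2(S,\U(1))$ we mean the Borel cohomology group, which classifies central extensions of $S$ by $\U(1)$. Through the Mackey obstruction it also classifies the actions of $S$ on algebras of compact operators up to Morita equivalence. We write $\K_\mu$ for such an $S$-algebra $(\K,\alpha)$. If $k_n$ implements $\alpha_n$, then on each closed abelian subgroup the formula
\[
\alpha_{n'}(k_n)=\langle\kappa n,n'\rangle k_n
\]
defines an alternating homomorphism $\kappa$, the commutator of $\mu$.

\begin{lem}
For an abelian group $\Gamma$ the commutator is a bijection from $H^2(\Gamma,\U(1))$ to the alternating homomorphisms $\tau:\Gamma\to\widehat\Gamma$.
\end{lem}

\begin{proof}
Abelian extensions by $\U(1)$ split, because characters extend. This gives injectivity. Now let $\tau$ be given. Write $\Gamma=\R^n\times\Gamma_1$, where $\Gamma_1$ has a compact open subgroup $C$. The map $C\to\widehat C$ induced by $\tau$ has finite image, so after shrinking $C$ it is zero. Choose a countable free abelian group $F$ with a homomorphism to $\Gamma_1$ which is onto $\Gamma_1/C$. Then $\Gamma$ is the quotient of $\R^n\times C\times F$ by a closed subgroup $Z$.

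This product is a direct sum of $C$ and of copies of $\R$ and $\Z$, and $\tau$ is trivial on each summand. Order the summands and keep only the pairings above the diagonal. This gives a continuous bicharacter, hence a central extension, with commutator $\tau$. The preimage of $Z$ is central, so it splits. The quotient by a splitting is the required extension of $\Gamma$.
\end{proof}

For abelian groups we therefore write $\K_\kappa$, and we write $C^*(\Gamma,\tau)$ for the twisted group algebra. Its representations are the representations of the central extension in which $\U(1)$ acts by scalar multiplication.

\begin{lem}[{\cite[Sec.~3]{BK}}]\label{LemBK}
The algebra $C^*(\Gamma,\tau)$ is of type I if and only if $\tau(\Gamma)$ is closed. It is an algebra of compact operators if and only if $\tau$ is bijective.
\end{lem}

\end{document}
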